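\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\liq}{\mathcal{X}^{\mathrm{liq}}}
\newcommand{\Eu}{\mathrm{E}}
\newcommand{\Mo}{\mathrm{M}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Spectral curves and Poisson structures of the\\ M\"obius invariant Y-systems for Miquel dynamics}
\author{Claude}
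\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} A circle pattern carries a Euclidean dimer model, defined by the circle centers, and a M\"obius invariant dimer model, defined by half of the intersection points. On the square grid, Miquel dynamics turns each of them into a Y-system. We determine how the two models are related on the torus, for general bipartite combinatorics. We show that they have the same characteristic polynomial, and that one is positive if and only if the other is. We prove that the M\"obius weights are global coordinates for convex circle patterns, which solves the torus case of a problem of Affolter and M\"uhlhoff. Finally, we compare the two cluster Poisson brackets, which answers a question of Affolter. They have the same symplectic leaves and the same Hamiltonian flows, they are compatible, and they are equal if and only if the Newton polygon has at most one interior point.

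\tableofcontents

\section{Introduction}

A \emph{circle pattern} has a point for each vertex of a planar bipartite graph and a circle for each face, and each point lies on the circles of the incident faces. Miquel's six circle theorem allows one to exchange the circle of a quadrilateral face for a new one. On the square grid, doing this at the even and the odd faces in turn defines \emph{Miquel dynamics}, which was proposed by Kenyon and introduced by Ramassamy \cite{ram}. Glutsyuk and Ramassamy \cite{gr} showed that for periods $2\times2$ it is a translation on an elliptic curve.

Affolter \cite{aff1} and Kenyon, Lam, Ramassamy and Russkikh \cite{klrr} used the distances between circle centers as the edge weights of a dimer model. We call these the \emph{Euclidean weights}. The face weights of this model, the \emph{$Y$-variables}, evolve by cluster mutations. Thus biperiodic Miquel dynamics belongs to the integrable systems of Goncharov and Kenyon \cite{gk}. It is also proved in \cite{klrr} that the Euclidean weights are global coordinates for periodic circle patterns whose centers form a convex embedding.

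The Euclidean weights are not invariant under M\"obius transformations. In \cite{aff2}, Affolter found M\"obius invariant Y-systems for Miquel dynamics on $\Z^2$, two real ones $X^\bullet,X^\circ$ and two complex ones $W^\bullet,W^\circ$. He asked whether these are functionally related to the $Y$-variables, and whether the resulting Poisson structures and Hamiltonians are equivalent, bi-Hamiltonian, or neither. Recently, Affolter and M\"uhlhoff \cite{am} extended the real systems to general bipartite graphs. They showed that these \emph{M\"obius weights} are positive if the centers form a convex embedding, and they left open whether the M\"obius weights are coordinates on the space of circle patterns, as the Euclidean ones are.

We answer both questions on the torus, in the general combinatorics of \cite{am}. The two dimer models have the same characteristic polynomial, hence the same Hamiltonians and Casimirs. Each set of weights determines the other, and the M\"obius weights are global coordinates. For the Poisson structures, both of Affolter's suggestions turn out to be correct. The two integrable systems are isomorphic, but on the space of circle patterns their brackets are in general different, and they span a Poisson pencil.

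The proofs rest on the fact that both models are defined by the same formula from one function, the rotation part of the origami map of \cite{klrr,clr}. That the M\"obius weights depend only on the centers is also a consequence of the symmetry found in \cite{am}. In the disk, the passage from one graph to the other is a twofold \emph{section} or \emph{T-duality}. This operation is studied in \cite{thesis,aggr} and by Galashin \cite{gal1,gal2}, who proved that it preserves positivity. Our Lemma~\ref{lem:kernels} is a twisted form of the T-graph construction of Kenyon and Sheffield \cite{ks}, and our angle counts are in the spirit of \cite{ggt}. The new results concern the torus, where monodromy enters. We do not treat the parametrization problem of \cite{am} in the disk.

\subsection*{Plan of the paper}
Section~\ref{sec:main} contains the definitions and the main results. In Section~\ref{sec:det} we prove an identity between two determinants, and in Section~\ref{sec:origami} we apply it to circle patterns. Section~\ref{sec:pos} treats positivity, Section~\ref{sec:coord} coordinates, and Section~\ref{sec:poisson} the Poisson structures. In Section~\ref{sec:grid} we return to the Y-systems on $\Z^2$.

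\section{Main results}\label{sec:main}

We use the combinatorics of \cite{am}. Let $\Lambda\simeq\Z^2$ be a lattice of translations of the oriented plane, with a positively oriented basis $\gamma_1,\gamma_2$. Let $T$ be a $\Lambda$-periodic triangulation whose triangles are periodically colored red and blue. Its vertices are called \emph{white} and form the set $V$. The vertices of a triangle are always labeled $w_1,w_2,w_3$ counterclockwise, and formulas are to be read cyclically.

Place a vertex in each red triangle, join it to the three white vertices, and delete the edges of $T$. This gives a bipartite graph $H$. The blue triangles give a bipartite graph $G$ in the same way. We assume that all faces of $G$ and $H$ are disks, and that the torus $\R^2/\Lambda$ has equally many white vertices, red triangles and blue triangles, say $n$ of each. By Euler's formula, $G$ and $H$ each have $n$ faces on the torus.

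Every edge of $T$ lies in one face of $G$ and in one face of $H$. The white vertices of a face of $H$ form a polygon that $T$ cuts into blue triangles; a polygon with two vertices is just an edge of $T$. The same holds for $G$ and the red triangles.

\begin{definition}
A \emph{circle pattern} on $H$ consists of a point $p(v)\in\C$ for each vertex and a center $t(f)\in\C$ for each face, with the following properties. For an edge from a red vertex $r$ to a white vertex $w$, with $f$ on its left and $f'$ on its right, the difference
\[ dt(r,w)=t(f)-t(f') \]
is non-zero, and the reflection $R_{rw}$ in the line through $t(f)$ and $t(f')$ exchanges $p(r)$ and $p(w)$. Moreover, the reflections around each face compose to the identity.
\end{definition}

The points of a face $f$ lie on a circle with center $t(f)$. The last condition is automatic unless that circle has radius zero. We call $t$ the \emph{center net}. The pattern is \emph{generic} if $p(w)\neq p(w')$ for each edge $ww'$ of $T$. It is \emph{quasi-periodic} if each $\gamma\in\Lambda$ acts on $p$ and $t$ by a similarity $z\mapsto\sigma(\gamma)z+\tau(\gamma)$, and \emph{periodic} if in addition $\sigma=1$.

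\begin{remark}
Two commuting M\"obius transformations have a common fixed point unless they generate a Klein four-group. If this point lies on none of the circles, sending it to $\infty$ turns a pattern with M\"obius monodromy into a quasi-periodic one.
\end{remark}

The \emph{Euclidean} and the \emph{M\"obius Kasteleyn matrix}, on $H$ and on $G$ respectively, are
\[ K^\Eu(r,w)=dt(r,w),\qquad K^\Mo(b,w_1)=p(w_2)-p(w_3). \]
A \emph{corner} of $G$ is a blue triangle $b$ together with one of its sides $w_1w_2$. It belongs to the face of $G$ that contains this side. The \emph{face weight} of a matrix $K$ on $G$ at a face $f$ is
\begin{equation}\label{eq:face}
Q_f=-\prod_{\text{corners of }f}\Bigl(-\frac{K(b,w_1)}{K(b,w_2)}\Bigr),
\end{equation}
and similarly on $H$. Face weights are invariant under \emph{gauge transformations}, that is, under rescaling rows and columns.

A function $u$ has \emph{multiplier} $\chi$, where $\chi$ is a character of $\Lambda$, if $u(\,\cdot+\gamma)=\chi(\gamma)u$ for all $\gamma$. Suppose that the entries of $K$, as a function on edges, have a multiplier. Choose $n$ representatives of the rows and of the columns, and put
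\[ K(\chi)(\Delta,w)=\sum_{\gamma\in\Lambda}K(\Delta,w+\gamma)\chi(\gamma),\qquad P(\chi)=\det K(\chi). \]
The \emph{characteristic polynomial} $P$ is a Laurent polynomial in $z_j=\chi(\gamma_j)$, and its zero set is the \emph{spectral curve}. We write $\doteq$ for equality up to a non-zero constant and a monomial. Up to $\doteq$, the choice of representatives and the scaling of the rows do not matter. Rescaling the columns by a function with multiplier $\chi_0$ replaces $P(\chi)$ by $P(\chi_0\chi)$.

\begin{theorem}\label{th:spectral}
For every generic quasi-periodic circle pattern the following holds.
\begin{enumerate}
\item $P^\Mo(\chi)\doteq P^\Eu(\chi^{-1})$.
\item All face weights of $K^\Mo$ are positive if and only if all face weights of $K^\Eu$ are positive.
\end{enumerate}
\end{theorem}

No embedding is assumed here. In the positive periodic case, the absolute values of the coefficients of $P$ are the dimer partition functions of the homology classes on the torus. So the partition functions of the two models agree class by class, up to a common factor and a point reflection of the Newton polygon.

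A pattern is \emph{locally convex} if three conditions hold. The centers around each red vertex form a non-degenerate counterclockwise triangle. The centers around each white vertex form a counterclockwise convex polygon, which may collapse to a segment. At each center, the red angles add up to $\pi$, and so do the white angles. The pattern is \emph{convex} if moreover the polygons tile the plane, so that $t$ is a convex t-embedding. Let $\cM$ be the space of center nets of convex periodic patterns, up to orientation preserving similarities.

Let $\cX(G)$ be the space of positive periodic edge weights on $G$ modulo periodic gauge transformations. Fix periodic Kasteleyn signs, and write $K_\nu$ and $P_\nu$ for the real Kasteleyn matrix and the characteristic polynomial of weights $\nu$. The \emph{liquid phase} $\liq(G)$ consists of those $\nu$ for which the origin is an interior point of the amoeba of $P_\nu$. We use the same notation for $H$. We call $H$ \emph{non-degenerate} if each edge lies in a periodic perfect matching and the Newton polygon has interior points in $\R^2$. We call $T$ \emph{admissible} if $H$ is non-degenerate and $\cM\neq\emptyset$.

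The \emph{M\"obius weights} of a pattern are the lengths $|p(w_2)-p(w_3)|$, divided by the radius of the circle through the three points. For a periodic pattern this division is a periodic gauge transformation. We will see that the quotients depend only on the center net, so they are defined even if a radius vanishes.

\begin{theorem}\label{th:coord}
If $T$ is admissible, then the M\"obius weights define a bijection $\cM\to\liq(G)$.
\end{theorem}

In other words, a convex periodic center net is the same as a set of positive M\"obius face weights with product $1$, together with an interior point of the amoeba. Corollary~\ref{cor:affine} gives a version for quasi-periodic patterns.

Let $\cM^*\subset\cM$ be the subset on which the zeros of $P_\nu$ on the unit torus are not real. These zeros are then $(e^{i\mu_1},e^{i\mu_2})$ and its conjugate. The complement of $\cM^*$ corresponds to nodes of the spectral curve. We will see that both sets of weights are smooth coordinates on $\cM^*$. Hence $\cM^*$ carries two Goncharov--Kenyon Poisson structures, with signs as fixed in Section~\ref{sec:poisson}. We write $\{\,,\}$ for the Euclidean one.

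\begin{theorem}\label{th:poisson}
Let $T$ be admissible, and let $G$ and $H$ be minimal in the sense of \cite{gk}.
\begin{enumerate}
\item The two Poisson structures on $\cM^*$ have the same symplectic leaves. On each leaf
\[ \omega^\Mo=\omega^\Eu+2\,d\mu_1\wedge d\mu_2 . \]
\item For every $s\in\R$,
\begin{equation}\label{eq:pencil}
\{I,J\}_s=\{I,J\}-s\bigl(\{I,\mu_1\}\{J,\mu_2\}-\{I,\mu_2\}\{J,\mu_1\}\bigr)
\end{equation}
is a Poisson bracket, and $s=2$ gives the M\"obius bracket. The dimer Hamiltonians of the two models coincide, and each of them generates the same flow for all $s$.
\item The two brackets are equal if and only if the Newton polygon has at most one interior lattice point.
\end{enumerate}
\end{theorem}

On $\Z^2$, the systems $X^\bullet$, $Y$, $X^\circ$ correspond to $s=-2,0,2$. So the Euclidean bracket is the mean of the two M\"obius invariant brackets, see Corollary~\ref{cor:grid}.

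\section{Red and blue determinants}\label{sec:det}

Write $[\,\cdot,\cdot\,]$ for the determinant on $\C^2$. Let $\Phi\colon V\to\C^2$ satisfy $\Phi(w+\gamma)=\rho(\gamma)\Phi(w)$ for a homomorphism $\rho\colon\Lambda\to\mathrm{GL}_2(\C)$. Assume that $[\Phi(w),\Phi(w')]\ne0$ for each edge $ww'$ of $T$. For a triangle $\Delta$ of either color put
\[ K[\Phi](\Delta,w_1)=[\Phi(w_2),\Phi(w_3)]. \]
Up to a factor, this row is the only linear relation among the three vectors $\Phi(w_i)$. The blue rows form a matrix $K_G[\Phi]$ and the red rows a matrix $K_H[\Phi]$. For a scalar function $x$ we abbreviate $K[(x,1)]$ to $K[x]$, so that $K[x](\Delta,w_1)=x(w_2)-x(w_3)$.

\begin{theorem}\label{th:dual}
The characteristic polynomials satisfy $P_G[\Phi](\chi)\doteq P_H[\Phi](\det\rho/\chi)$.
\end{theorem}

To control multiplicities, we compare the kernels over an arbitrary coefficient ring.

\begin{lemma}\label{lem:kernels}
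Let $A$ be a commutative $\C$-algebra, let $\chi\colon\Lambda\to A^\times$ be a character, and put $m=\chi\rho/\det\rho$. Suppose that the matrix $m(\gamma_0)-1$ is invertible over $A$ for some $\gamma_0\in\Lambda$. Then the kernel of $K_G[\Phi](\chi)$ is isomorphic, as an $A$-module, to the kernel of the transpose of $K_H[\Phi](\det\rho/\chi)$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the module of maps $\xi$ from the faces of $H$ to $A^2$ that satisfy
\[ \xi(f+\gamma)=m(\gamma)\xi(f),\qquad [d\xi(r,w),\Phi(w)]=0\quad\text{for each edge $(r,w)$ of $H$}, \]
where $d\xi$ is defined like $dt$. We show that both kernels are isomorphic to $\Xi$.

The first kernel consists of the functions $\psi\colon V\to A$ with multiplier $\chi$ and $K_G[\Phi]\psi=0$. For each edge of $T$ there is a unique $\xi\in A^2$ with $\psi=[\xi,\Phi]$ at both endpoints. The equation at a blue triangle says that its three sides give the same $\xi$. The edges of $T$ in a face of $H$ are connected through blue triangles, so we obtain one vector $\xi(f)$ for each face, and $\xi\in\Xi$. Conversely, if $\xi\in\Xi$, then $\psi(w)=[\xi(f),\Phi(w)]$ is the same for all faces $f$ at $w$, and $\psi$ is in the kernel.

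The second kernel consists of the edge functions $u(r,w)=F(r)K_H[\Phi](r,w)$ that have multiplier $\chi/\det\rho$ and satisfy $\sum_r u(r,w)=0$ for all $w$. Given $\xi\in\Xi$, define $u$ by
\[ d\xi(r,w)=u(r,w)\Phi(w). \]
Summing around $r$ shows that $u(r,\cdot)$ is a multiple of the row $K_H[\Phi](r,\cdot)$. Summing around $w$ gives $\sum_ru(r,w)=0$. So $u$ is in the second kernel. If $u=0$, then $\xi$ is constant and fixed by $m(\gamma_0)$, hence zero.

Conversely, let $u$ be in the second kernel. Then $u\Phi$ sums to zero around each vertex of $H$, so it has a primitive $\xi$ on the plane. The differences $c(\gamma)=\xi(f+\gamma)-m(\gamma)\xi(f)$ do not depend on $f$. Computing $\xi(f+\gamma+\gamma_0)$ in two ways gives
\[ (m(\gamma)-1)\,c(\gamma_0)=(m(\gamma_0)-1)\,c(\gamma). \]
By adding a constant to $\xi$ we achieve $c(\gamma_0)=0$. Then $c=0$, so $\xi\in\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dual}]
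Let $q$ be an irreducible element of $\C[z_1^{\pm1},z_2^{\pm1}]$, and let $\mathcal R$ be the localization at $(q)$, a discrete valuation ring. Take $\chi(\gamma_j)=z_j$. Then $\det(m(\gamma_j)-1)$ is a non-zero polynomial in $z_j$ alone, so $q$ cannot divide it for both $j=1$ and $j=2$. Thus Lemma~\ref{lem:kernels} applies to $A=\mathcal R/(q^N)$ for every $N$.

Consider a square matrix over $\mathcal R$ whose Smith normal form has exponents $e_1,\dots,e_n\in\{0,1,\dots,\infty\}$. Over $A$, its kernel and the kernel of its transpose have length $\sum_i\min(e_i,N)$. As $N\to\infty$, this tends to the order of $q$ in the determinant. Hence every $q$ has the same order in the two polynomials.
\end{proof}

\section{The origami map}\label{sec:origami}

The following lemma is a form of the origami construction of \cite{klrr,clr}.

\begin{lemma}\label{lem:origami}
For every circle pattern there are maps $x\colon V\to S^1$ and $O$ from the faces of $H$ to $\C$, such that
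\begin{equation}\label{eq:origami}
t(f)=p(w)+x(w)O(f)\qquad\text{whenever $w$ is a vertex of $f$},
\end{equation}
and such that at each red vertex $r$
\begin{equation}\label{eq:shape}
x(w)\,\overline{dt(r,w)}\big/dt(r,w)\quad\text{is the same for the three neighbors $w$.}
\end{equation}
\end{lemma}

\begin{proof}
The reflections around each face compose to the identity. So we can choose an isometry $S_v$ of $\C$ for each vertex of $H$, such that $S_r=R_{rw}\circ S_w$ for each edge and $S_{w_0}(z)=p(w_0)+z$ for one white vertex $w_0$. Then $S_v(0)=p(v)$ for all $v$, and at white vertices $S_w(z)=p(w)+x(w)z$ with $|x(w)|=1$. The reflections at the edges of $f$ fix $t(f)$, so $O(f)=S_v^{-1}(t(f))$ is the same for all vertices $v$ of $f$. This gives \eqref{eq:origami}. The linear part of $S_r$ is $z\mapsto (dt/\overline{dt})\,\overline{x(w)}\,\bar z$, which gives \eqref{eq:shape}.
\end{proof}

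We call $x$ the \emph{angle function}. By \eqref{eq:shape}, it is determined up to a rotation by the shapes of the red triangles of centers. In particular, for a quasi-periodic pattern $x$ has a unitary multiplier, which we always denote by $\lambda$.

By \eqref{eq:origami}, two white vertices of a face $f$ satisfy $p(w)-p(w')=-O(f)(x(w)-x(w'))$. Therefore
\begin{equation}\label{eq:KM}
K^\Mo(b,w)=-O(f)\,K_G[x](b,w),
\end{equation}
where $f$ is the face of $H$ that contains $b$. As $|O(f)|$ is the radius, the M\"obius weights are $|K_G[x]|$.

At a red vertex we have $\sum_w dt(r,w)=0$. Conjugating this and using \eqref{eq:shape} gives $\sum_w dt(r,w)/x(w)=0$. So the row $dt/x$ annihilates both $x$ and $1$. If $x$ is injective on the red triangle, it follows that
\begin{equation}\label{eq:KE}
K^\Eu(r,w)=h(r)\,K_H[x](r,w)\,x(w),\qquad h(r)\ne0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:spectral}(i)]
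For a generic pattern, $O$ has no zeros and $x$ is injective on each edge of $T$. Apply Theorem~\ref{th:dual} to $\Phi=(x,1)$, for which $\det\rho=\lambda$. Together with \eqref{eq:KM} and \eqref{eq:KE}, this gives
\[ P^\Mo(\chi)\doteq P_G[x](\chi)\doteq P_H[x](\lambda/\chi)\doteq P^\Eu(1/\chi).\qedhere \]
\end{proof}

\section{Positivity}\label{sec:pos}

\begin{definition}
Let $\cA$ be the set of maps $x\colon V\to S^1$ with a multiplier, up to rotation, that send each blue triangle to three distinct points in counterclockwise order and each red triangle to three distinct points in clockwise order.
\end{definition}

Exchanging the colors and replacing $x$ by $\bar x$ preserves this definition. So every statement about $G$ below has a counterpart for $H$. We repeatedly use that the incidence graph of blue triangles and faces of $G$ is connected, both in the plane and on the torus. This holds because the two faces at an edge of $G$ are both incident to its blue end.

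Suppose that $x\colon V\to S^1$ is injective on each blue triangle, and write $x_i=x(w_i)$. To the corner $(b,w_1w_2)$ we assign the angle
\[ \alpha=\arg\Bigl(-\frac{K_G[x](b,w_1)}{K_G[x](b,w_2)}\Bigr)=\arg\frac{x_2-x_3}{x_1-x_3}\in(-\pi,\pi). \]
This is the signed interior angle at $x_3$ of the inscribed triangle, and $x_2=e^{2i\alpha}x_1$. The three angles of $b$ have the same sign, which is positive for a counterclockwise image. Their absolute values add up to $\pi$.

\begin{lemma}\label{lem:positive}
Let $x\colon V\to S^1$ have a multiplier. Then $x$ or $\bar x$ lies in $\cA$ if and only if $x$ is injective on each blue triangle and all face weights of $K_G[x]$ are positive. If $x\in\cA$, then the angles $\alpha$ are positive and add up to $\pi$ in each face of $G$.
\end{lemma}

\begin{proof}
Let $x\in\cA$. The polygon of a face of $G$ is cut into red triangles with clockwise images. By induction on their number, the vertices of the polygon are sent to distinct points in clockwise order. The sides $w_1w_2$ of the corners run around the polygon in the negative direction, so the arcs $2\alpha$ add up to $2\pi$. By \eqref{eq:face}, the face weight is positive. Passing to $\bar x$ conjugates the face weights.

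Conversely, if the face weights are positive, then $\sum\alpha\equiv\pi \pmod{2\pi}$ in each face, and so $\sum|\alpha|\ge\pi$. On the torus there are $n$ faces, and the total of all $|\alpha|$ is $n\pi$. Hence equality holds in each face, and all angles of a face have the same sign. By connectedness all angles have the same sign, and after conjugating $x$ they are positive. Then the boundary of each polygon is sent once around the circle, strictly monotonically. So the red triangles in the polygon have clockwise images.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spectral}(ii)]
By \eqref{eq:KM}, \eqref{eq:KE} and Lemma~\ref{lem:positive}, each of the two conditions holds if and only if $x$ or $\bar x$ lies in $\cA$.
\end{proof}

The angle function of a locally convex quasi-periodic pattern lies in $\cA$. Indeed, if $\vartheta$ is the angle of a red triangle of centers at the corner $w_1w_2$, then \eqref{eq:shape} gives $x_2=e^{-2i\vartheta}x_1$. So red triangles have clockwise images. The angles $\vartheta$ add up to $\pi$ at each center, so the face weights of $K^\Eu$ are positive, and Lemma~\ref{lem:positive} applies to $H$.

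For $x\in\cA$ we write $\nu_G[x]=|K_G[x]|$ and $\nu_H[x]=|K_H[x]|$. For a convex periodic pattern, these are the M\"obius weights and, up to a periodic gauge transformation, the Euclidean weights $|dt|$.

\begin{definition}
A \emph{wave} of positive weights $\nu$ is a solution $\phi\colon V\to\C$ of $K_\nu\phi=0$ that has a unitary multiplier and is not a constant multiple of a real function.
\end{definition}

\begin{lemma}\label{lem:real}
Let $x\in\cA$. Then each of $\nu_G[x]$ and $\nu_H[x]$ has a wave $\phi$ with $x=\bar\phi/\phi$. Moreover, $P_{\nu_G[x]}(\chi)\doteq P_{\nu_H[x]}(\varepsilon/\chi)$ for a character $\varepsilon$ with values $\pm1$.
\end{lemma}

\begin{proof}
Let $\nu=\nu_G[x]$. By Lemma~\ref{lem:positive}, $K_G[x]$ and $K_\nu$ have the same face weights. So on the plane $K_G[x](b,w)=h(b)K_\nu(b,w)\phi(w)$ for functions $h,\phi$ of modulus one. The function $\phi$ is unique up to a constant, so it has a multiplier $\chi_G$. It solves $K_\nu\phi=0$, because the rows of $K_G[x]$ sum to zero. At each corner we have $(\phi(w_1)/\phi(w_2))^2=e^{2i\alpha}=x_2/x_1$. Hence $\phi^2x$ is constant, and we may assume $x=\phi^{-2}=\bar\phi/\phi$. As $x$ is not constant, $\phi$ is a wave.

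The same argument for $H$ gives a multiplier $\chi_H$, and $\chi_G^2=\chi_H^2=1/\lambda$. By Theorem~\ref{th:dual},
\[ P_{\nu_G[x]}(\chi)\doteq P_G[x](\chi/\chi_G)\doteq P_H[x](\lambda\chi_G/\chi)\doteq P_{\nu_H[x]}(\lambda\chi_G\chi_H/\chi), \]
and $\varepsilon=\lambda\chi_G\chi_H$ satisfies $\varepsilon^2=1$.
\end{proof}

\section{Coordinates}\label{sec:coord}

The main step is the converse of Lemma~\ref{lem:real}. The difficulty is to exclude that a wave vanishes somewhere, or takes collinear values on some triangle.

\begin{lemma}\label{lem:wave}
Suppose that $\cA\neq\emptyset$, and let $\phi$ be a wave of positive weights $\nu$ on $G$. Then $\phi$ has no zeros. After conjugating $\phi$ if necessary, $x=\bar\phi/\phi$ lies in $\cA$, and $\nu_G[x]=\nu$ in $\cX(G)$.
\end{lemma}

\begin{proof}
Fix an element of $\cA$ and let $\alpha^0>0$ be its angles. They add up to $\pi$ in each blue triangle and in each face. For a periodic set $N$ of blue triangles, let $N'$ be the set of faces that contain a corner of a triangle in $N$. Counting on the torus, we claim:
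\begin{equation}\label{eq:hall}
\text{if $|N'|=|N|$, then $N$ is empty or contains all blue triangles.}
\end{equation}
Indeed, the corners of $N$ carry the total angle $|N|\pi$, which is then all the angle available in $N'$. So every corner of a face in $N'$ belongs to $N$, and the claim follows from connectedness.

Let $Z$ be the zero set of $\phi$. At a blue triangle $b$ the numbers $v_i=K_\nu(b,w_i)\phi(w_i)$ add up to zero, so $b$ has $0$, $1$ or $3$ vertices in $Z$. Call a corner $w_1w_2$ \emph{mixed} if exactly one of its endpoints is in $Z$. We define a periodic function on corners by
\[
\alpha=\begin{cases}
|\arg(-v_1/v_2)|\in[0,\pi] & \text{if } w_1,w_2\notin Z,\\
\pi/2 & \text{if the corner is mixed},\\
\alpha^0 & \text{if } w_1,w_2\in Z.
\end{cases}
\]
In each blue triangle the values of $\alpha$ add up to $\pi$. With no vertex in $Z$, they are the angles of the possibly flat triangle with sides $v_1,v_2,v_3$. With one vertex in $Z$, they are $0,\pi/2,\pi/2$.

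In each face the values of $\alpha$ add up to at least $\pi$. If the face has no vertex in $Z$, the product of the numbers $-v_1/v_2$ is negative by \eqref{eq:face}. If all its vertices are in $Z$, the sum is $\pi$. Otherwise the face has at least two mixed corners. As there are $n$ faces and $n$ blue triangles, the sum is exactly $\pi$ in every face. In particular:
\begin{equation}\label{eq:mixed}
\text{a face with a mixed corner has exactly two, and $\alpha=0$ at all its other corners.}
\end{equation}

Let $N_0$ be the set of triangles with three vertices in $Z$. By \eqref{eq:mixed}, a face in $N_0'$ has no mixed corner. So all its vertices are in $Z$, and all its corners belong to $N_0$. Summing $\alpha$ gives $|N_0'|=|N_0|$. Since $\phi\not\equiv0$, \eqref{eq:hall} shows that $N_0$ is empty.

Let $N$ be the set of triangles for which $v_1,v_2,v_3$ do not lie on one real line through $0$. Such a triangle has no vertex in $Z$, and its three angles lie in $(0,\pi)$. By \eqref{eq:mixed}, a face in $N'$ has no vertex in $Z$. Its corners outside $N$ have $\alpha\in\{0,\pi\}$, and the value $\pi$ is impossible because the sum is $\pi$. So each face of $N'$ receives all its angle from $N$, and $|N'|=|N|$.

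Suppose that $N$ is empty. Then the values of $\phi$ on each blue triangle span a real line. Since $N_0$ is empty, \eqref{eq:mixed} shows that a face has at most one vertex in $Z$. Its other vertices are joined consecutively by corners, so the values of $\phi$ on the face also span a real line. Each corner has an endpoint outside $Z$, so the lines of its triangle and of its face agree. By connectedness, $\phi$ takes all its values in one real line. This is impossible for a wave.

By \eqref{eq:hall}, $N$ contains all blue triangles. So $\phi$ has no zeros, and $x=\bar\phi/\phi$ is injective on each blue triangle. Since $K_\nu$ is real, the row $K_\nu(b,w)\phi(w)$ annihilates both $1$ and $x$, and is therefore proportional to the row of $K_G[x]$. Thus $K_G[x]$ has positive face weights, and Lemma~\ref{lem:positive} applies. Finally, $|\phi|$ is periodic, so $\nu_G[x]$ and $\nu$ differ by a periodic gauge transformation.
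\end{proof}

We now recall two known results.

\begin{theorem}[\cite{kos,ko}, see also {\cite[Section~4]{klrr}}]\label{th:harnack}
For positive weights with a two-dimensional Newton polygon, the spectral curve is a Harnack curve. It meets the unit torus in no point, in one real point, or transversally in two conjugate non-real points. The weights are liquid exactly if the intersection is a non-real pair or a real node. The kernel of $K_\nu(\chi)$ has dimension one at the non-real points and dimension two at a node, and the curve has no other singularities. In particular, $\nu$ is liquid if and only if it has a wave.
\end{theorem}

\begin{theorem}[{\cite[Section~4]{klrr}}]\label{th:klrr}
Let $H$ be non-degenerate. The edge lengths $|dt|$ define a bijection from the center nets of periodic circle patterns that are convex t-embeddings, up to similarity, onto $\liq(H)$. The net with weights $\nu$ satisfies $dt(r,w)=F(r)K_\nu(r,w)\phi(w)$, where $\phi$ is a wave and $F$ is a solution of the transposed equation with the inverse multiplier. Neither $\phi$ nor $F$ has zeros.
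\end{theorem}

For the rest of the paper, $T$ is admissible. Then $\cA\ne\emptyset$, and by Lemma~\ref{lem:real} the Newton polygon of $G$ is also two-dimensional. By Lemma~\ref{lem:wave} for $H$, no red triangle of centers collapses in Theorem~\ref{th:klrr}. So that theorem is a bijection $\cM\to\liq(H)$.

Let $\cA^*\subset\cA$ be the subset where $\lambda\ne1$. Let $\cX^*(G)$ and $\cX^*(H)$ be the sets of weights with a non-real zero on the unit torus.

\begin{lemma}\label{lem:fibers}
The maps $\nu_G\colon\cA\to\liq(G)$ and $\nu_H\colon\cA\to\liq(H)$ are surjective and have the same fibers. They restrict to diffeomorphisms from $\cA^*$ onto $\cX^*(G)$ and $\cX^*(H)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:real} and Theorem~\ref{th:harnack}, the maps take values in the liquid phase. By Lemma~\ref{lem:wave} they are surjective. If the wave has multiplier $\chi$, then $\lambda=\chi^{-2}$. So $\lambda\neq1$ exactly if $\chi$ is not real.

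Suppose that $\nu_G[x]=\nu_G[x']=\nu$ in $\cX(G)$. Then $x=\bar\phi/\phi$ and $x'=\bar\phi'/\phi'$ for two waves of $\nu$. If the zeros on the unit torus are not real, then Theorem~\ref{th:harnack} shows that $\phi'$ is a multiple of $\phi$ or of $\bar\phi$. The second case is excluded because $\bar x\notin\cA$, so $x'=x$ up to rotation.

If the zero is a node, then $x$ and $x'$ are periodic and $\phi'=c_1\phi+c_2\bar\phi$ with $|c_1|\neq|c_2|$. Hence $x'=M\circ x$ for a M\"obius transformation $M$ that preserves $S^1$. Each distance $|x(w)-x(w')|$ is multiplied by $|M'(x(w))|^{1/2}|M'(x(w'))|^{1/2}$, which is a periodic gauge transformation on $H$. In both cases $\nu_H[x]=\nu_H[x']$. By symmetry, the two maps have the same fibers.

The restrictions to $\cA^*$ are smooth and bijective. A transversal zero depends smoothly on $\nu$, and so does the one-dimensional kernel at this zero. So the inverses are smooth.
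\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:coord}]
By Lemma~\ref{lem:fibers}, the map $\nu_G\circ\nu_H^{-1}\colon\liq(H)\to\liq(G)$ is well defined and bijective. It sends the Euclidean weights of a pattern to its M\"obius weights. Compose it with the bijection of Theorem~\ref{th:klrr}.
\end{proof}

\begin{remark}\label{rem:O}
By \eqref{eq:origami}, the circle patterns with center net $t$ correspond to the primitives $O$ of $dt/x$. A periodic pattern is obtained exactly if $O$ has multiplier $1/\lambda$. So on $\cM^*$ the center net determines the periodic pattern. At a node, there is a two-parameter family of periodic patterns with the same centers and the same weights.
\end{remark}

The proof makes the functional relation between the two models explicit. Take the Kasteleyn matrix of one model and a kernel vector $\phi$ that is a wave. Then the weights of the other model are the distances between the points $\bar\phi(w)/\phi(w)$.

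Patterns with non-trivial scaling, such as Doyle spirals, correspond to a second point of the amoeba.

\begin{corollary}\label{cor:affine}
Let $\nu\in\cX^*(G)$, and let $\beta\neq1$ be a positive character such that $P_\nu$ has a non-real zero of modulus $\beta$. Then, up to similarity, there is exactly one locally convex quasi-periodic circle pattern with M\"obius weights $\nu$ and $|\sigma|=\beta$.
\end{corollary}

\begin{proof}
Let $t^0\in\cM^*$ have M\"obius weights $\nu$ and angle function $x$. Write $dt^0=F^0K\phi$ as in Theorem~\ref{th:klrr}, with $K$ the real Kasteleyn matrix of $\nu_H[x]$. Rescale the rows and columns of $K$ by positive functions with multipliers $\beta$ and $1/\beta$. By Lemma~\ref{lem:real}, the resulting periodic weights lie in $\cX^*(H)$. Their convex center net $t'$ provides a solution $F$ of the transposed equation for $K$. It has no zeros, and its multiplier is non-real of modulus $\beta$.

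Define $t$ by $dt=FK\phi$. The red triangles of $t$ are directly similar to those of $t^0$, and its white polygons to those of $t'$. So $t$ is locally convex and has angle function $x$. The multipliers $\sigma$ of $dt$ and $\sigma/\lambda$ of $dt/x$ have modulus $\beta\ne1$. As in Lemma~\ref{lem:kernels}, each of the two forms has a unique primitive with the same multiplier. These primitives $t$ and $O$ define the required pattern by \eqref{eq:origami}.

Any other such pattern has angle function $x$ by Lemma~\ref{lem:fibers}. So its center net has differential $\tilde FK\phi$, where $\tilde F$ solves the transposed equation and has a multiplier of modulus $\beta$. By Theorem~\ref{th:harnack} for the rescaled weights, $\tilde F$ is a multiple of $F$ or of $\bar F$. Since $F$ has a non-real multiplier, some white polygon of $t$ is not flat, and $\bar F$ would reverse its orientation. So the center net is similar to $t$, and quasi-periodicity determines $O$.
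\end{proof}

\section{Poisson structures}\label{sec:poisson}

In this section $G$ and $H$ are minimal. We identify $\cM^*$ with $\cA^*$, and we use the following results of Goncharov and Kenyon \cite{gk}. The space $\cX(G)$ has a Poisson structure that is constant in logarithmic coordinates. The weights of the zig-zag paths are Casimirs, and the face weights have the cluster bracket of the dual quiver. Normalize $P_\nu=\sum_kC_k\chi^k$ by dividing by the term at a fixed vertex of the Newton polygon. Then the boundary coefficients are Casimirs. The interior coefficients are the Hamiltonians. They commute, and at generic points their differentials along the leaves are independent.

We first describe the leaves. For a periodic function $a$ on the faces of $G$, let $v_a$ be the vector field that changes the logarithm of the weight of an edge between faces $f,f'$ at the rate $a(f)+a(f')$. It fixes the zig-zag weights and changes the face weights as prescribed by the quiver. So, up to an overall sign, it is the Hamiltonian vector field of $\sum_f a(f)\log Q_f$. The zig-zag paths of a minimal graph span the real homology of the torus. Hence the fields $v_a$ span the tangent spaces of the leaves.

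For a triangle $\Delta$ and functions $u,u'$ on its vertices or on its sides, put
\[ \langle u,u'\rangle_\Delta=\sum_{i\in\Z/3}(u_iu'_{i+1}-u_{i+1}u'_i), \]
where $u_i$ is the value at $w_i$ or at the side opposite to $w_i$. This expression is unchanged if a constant is added to $u$ or $u'$. We regard functions on the faces of $G$ or $H$ as functions on the edges of $T$. The arrows of the quiver of $G$ form one oriented triangle around each blue vertex, and similarly for $H$. Therefore the symplectic forms on the leaves are
\begin{equation}\label{eq:forms}
\omega^\Mo(v_a,v_{a'})=\sum_{b\text{ blue}}\langle a,a'\rangle_b,\qquad
\omega^\Eu(v_c,v_{c'})=-\sum_{r\text{ red}}\langle c,c'\rangle_r,
\end{equation}
with sums over the torus. This fixes our signs. The relative sign says that the white vertices play opposite roles in $G$ and $H$, in line with the inversion of $\chi$ in Theorem~\ref{th:spectral}.

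\begin{proof}[Proof of Theorem~\ref{th:poisson}(i)]
Write $x=e^{2i\theta}$. A tangent vector to $\cA^*$ is a function $\dot\theta$ on $V$, up to a constant. Since $\lambda=\chi^{-2}$ for a zero $\chi$ on the unit torus, the periods of $\dot\theta$ are $\pm(\dot\mu_1,\dot\mu_2)$. For an edge $e=ww'$ of $T$, the variation of $\log|x(w)-x(w')|$ is
\[ \ell(e)=\cot(\theta(w)-\theta(w'))\,(\dot\theta(w)-\dot\theta(w')). \]
The image of the tangent vector in $\cX(G)$ is $v_a$ if and only if there are periodic functions $h$ on $V$ and $k$ on the blue triangles with
\[ \ell(w_2w_3)=a(w_1w_2)+a(w_1w_3)+h(w_1)+k(b) \]
at each edge $(b,w_1)$ of $G$. Equivalently, $\ell(e)+a(e)+h(w)+h(w')$ takes the same value on the three sides of each blue triangle, and so is a function on the faces of $H$. Thus the condition is that there are periodic functions $h$ on $V$ and $c$ on the faces of $H$ with
\begin{equation}\label{eq:leaf}
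\ell(e)+a(e)+c(e)+h(w)+h(w')=0\qquad\text{for all edges $e=ww'$ of $T$.}
\end{equation}
This condition is symmetric in the two colors. So the image in $\cX(H)$ is $v_c$, and the two structures have the same leaves.

Take two vectors tangent to a leaf, the second with primed data. We compute $\sum_\Delta\langle\ell,\ell'\rangle_\Delta$, summed over all triangles of the torus, in two ways.

On a blue triangle $c$ is constant, so \eqref{eq:leaf} gives $\ell_i=h_i-a_i+\text{const}$. Hence
\[ \langle\ell,\ell'\rangle_b=\langle a,a'\rangle_b+\langle h,h'\rangle_b-\langle a,h'\rangle_b-\langle h,a'\rangle_b . \]
Here $\langle a,h'\rangle_b=\sum_ia_i(h'_{i+1}-h'_{i+2})$. When we sum over all blue triangles, the coefficient of $a(f)$ is, up to sign, the total increment of $h'$ around the face $f$, which is zero. So the mixed terms cancel. The same holds on the red triangles, with $c$ in place of $a$. For functions on vertices, extended linearly to the triangles, $\langle u,u'\rangle_\Delta=2\int_\Delta du\wedge du'$. As $h$ and $h'$ are periodic, $\sum_\Delta\langle h,h'\rangle_\Delta=0$. By \eqref{eq:forms}, the sum is therefore $\omega^\Mo-\omega^\Eu$, evaluated on the two vectors.

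For the second computation, put $\delta_i=\theta_{i+1}-\theta_{i+2}$ on a triangle, so that $\delta_1+\delta_2+\delta_3=0$ and $\ell_i=\dot\delta_i\cot\delta_i$. Then $\dot\delta_i\dot\delta'_{i+1}-\dot\delta_{i+1}\dot\delta'_i=\langle\dot\theta,\dot\theta'\rangle_\Delta$ for each $i$, and $\sum_i\cot\delta_i\cot\delta_{i+1}=1$. Hence $\langle\ell,\ell'\rangle_\Delta=\langle\dot\theta,\dot\theta'\rangle_\Delta$, and the sum equals
\[ 2\int_{\R^2/\Lambda}d\dot\theta\wedge d\dot\theta'=2(\dot\mu_1\dot\mu_2'-\dot\mu_2\dot\mu_1').\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poisson}(ii)]
By Lemma~\ref{lem:real}, the normalized coefficients of the two characteristic polynomials agree up to signs, if we normalize at corresponding vertices. Locally, $\mu_1$ and $\mu_2$ are smooth functions of these coefficients. So they commute with each other and with all Hamiltonians.

Define Hamiltonian vector fields by $\omega^\Eu(\eta_I,\cdot)=dI$ on the leaves, so that $\{I,J\}=dI(\eta_J)$. The form $\omega_s=\omega^\Eu+s\,d\mu_1\wedge d\mu_2$ is closed on each leaf. Using $\{\mu_1,\mu_2\}=0$, we see that
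\[ \eta^s_J=\eta_J-s\{J,\mu_2\}\,\eta_{\mu_1}+s\{J,\mu_1\}\,\eta_{\mu_2} \]
satisfies $\omega_s(\eta_J^s,\cdot)=dJ$ for every function $J$. So $\omega_s$ is non-degenerate and defines the Poisson bracket $dI(\eta^s_J)$, which is \eqref{eq:pencil}. By (i), $s=2$ gives the M\"obius bracket. If $J$ is a Hamiltonian, then $\eta^s_J=\eta_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poisson}(iii)]
The brackets are equal if and only if $d\mu_1\wedge d\mu_2$ vanishes on all leaves. Let $\chi=(e^{i\mu_1},e^{i\mu_2})$. Differentiating $P_\nu(\chi)=0$ along a leaf gives
\[ \frac{\partial P_\nu}{\partial\mu_1}\,\dot\mu_1+\frac{\partial P_\nu}{\partial\mu_2}\,\dot\mu_2=-\sum_{k\text{ interior}}\dot C_k\,\chi^k . \]
By transversality, the left side is an isomorphism from $\R^2$ to $\C$. So $d\mu_1\wedge d\mu_2\neq0$ exactly where the right side, as a real linear map, has rank two. The $\dot C_k$ are real, so this is impossible with at most one interior point.

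Suppose that there are two interior points $k\ne k'$. On an open dense subset of $\cA^*$, the $\dot C_k$ can be prescribed freely. The periods of $\theta$ can be varied freely in $\cA^*$, so $\chi^{k-k'}\notin\R$ also holds on an open dense subset. On the intersection of the two sets the rank is two.
\end{proof}

\section{Y-systems on the square grid}\label{sec:grid}

Consider two consecutive circle patterns of Miquel dynamics on $\Z^2$, with intersection points colored black and white as in \cite{aff2}. Each circle that is kept contains four white points, which we view as a blue quadrilateral. Each circle that is replaced belongs to a Miquel configuration with four white points, which we view as a red quadrilateral. These quadrilaterals form a checkerboard. Cut each red one along the diagonal that joins the two points on the old circle, and cut the blue ones along parallel diagonals. This defines $T$.

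The graph $H$ is the square grid of the first pattern, with each black vertex split into two red vertices joined through a white vertex of degree two. After contracting vertices of degree two, $G$ is a square grid as well. Such contractions change neither the characteristic polynomial, up to $\doteq$, nor the Poisson structure. Up to inversion, the face weights of $K^\Eu$, $K^\Mo$ and $K_H[p]$ are a layer of the $Y$-, $X^\circ$- and $W^\circ$-variables respectively, see \cite{aff2,am}. Exchanging black and white gives $X^\bullet$ and $W^\bullet$.

Let $\Lambda\subset\Z^2$ be any lattice of rank two that preserves parity. Then $G$ and $H$ are minimal, and the regular square pattern shows that $T$ is admissible.

\begin{corollary}\label{cor:grid}
Consider Miquel dynamics on $\Z^2$.
\begin{enumerate}
\item For a generic quasi-periodic pattern, the five Y-systems $Y,X^\bullet,X^\circ,W^\bullet,W^\circ$ have the same spectral curve, up to substitutions $\chi\mapsto\chi_0\chi^{\pm1}$. If one of $Y,X^\bullet,X^\circ$ is positive, then all three are.
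\item The dimer weights of each of $Y,X^\bullet,X^\circ$ are global coordinates on $\cM$.
\item On $\cM^*$, the brackets of $X^\bullet,Y,X^\circ$ are the members $s=-2,0,2$ of the pencil \eqref{eq:pencil}. For periods $(k,0),(0,l)$ with $k,l$ even and positive, they are pairwise different unless $k=l=2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorems~\ref{th:spectral} and~\ref{th:coord} for both colorings, and Theorem~\ref{th:dual} to $\Phi=(p,1)$ for the $W$-variables. Positivity of one layer of a Y-system implies positivity of all layers. This gives (i) and (ii).

Exchanging black and white reverses the sign convention \eqref{eq:forms} for the Euclidean form and leaves $d\mu_1\wedge d\mu_2$ unchanged. Returning to the original sign, Theorem~\ref{th:poisson} gives $\omega^\Eu+2\,d\mu_1\wedge d\mu_2$ for $X^\circ$ and $\omega^\Eu-2\,d\mu_1\wedge d\mu_2$ for $X^\bullet$. The Newton polygon has area $kl/2$ and $2\gcd(k,l)$ boundary points. By Pick's formula it has $kl/2-\gcd(k,l)+1$ interior points. This number is $1$ for $k=l=2$ and at least $3$ otherwise.
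\end{proof}

Thus among rectangular periods, the three brackets agree only in the elliptic case of \cite{gr}.

\end{document}
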